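\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Springer fibers with nonsingular components]
{On the Springer fibers in $\mathfrak{sl}_n$ with nonsingular components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Springer fibers; Young tableaux; tangent spaces; rooted trees}

\begin{abstract}
Let $u\in\mathrm{End}(\Co^n)$ be nilpotent and let $\B_u$ be its Springer
fiber. A theorem of Fresse and Melnikov says that $\B_u$ has no singular
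component exactly when the Jordan type of $u$ is a hook, has two rows, or equals
$(r,s,1)$ or $(2,2,2)$. We derive all cases of this theorem from Spaltenstein's
description of the components. In the main case $(r,r,1)$ we attach to each flag
a two-row flag in $\im u$ and bound the tangent space by counting the edges of a
tree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The variety $\B_u$}\label{s:fiber}

Let $u$ be a nilpotent endomorphism of $V=\Co^n$, $n\geq1$. Its Jordan type
$J(u)$ is the partition $\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ of $n$
formed by the sizes of its Jordan blocks. We identify a partition with the Young
diagram having these row lengths. The Springer fiber $\B_u$ consists of the
complete flags $F=(V_0,\ldots,V_n)$ of $V$ whose terms are $u$-stable, or
equivalently satisfy $u(V_i)\subset V_{i-1}$ for $i\geq1$. Up to isomorphism it
is determined by $J(u)$. All varieties are reduced, and $\T_FX$ is the Zariski
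tangent space of $X$ at $F$.

\subsection{Statement of the theorem}\label{s:statement}

The components of $\B_u$ were shown to be nonsingular by J.A.~Vargas \cite{V}
and N.~Spaltenstein \cite{Sp1} when $J(u)$ is a hook, and by F.~Fung \cite{F}
when $J(u)$ has two rows. Vargas and Spaltenstein also found a singular
component in type $(2,2,1,1)$. L.~Fresse \cite{Fr} treated the two-column
shapes, among them $(2,2,2)$. The classification was completed by L.~Fresse and
A.~Melnikov \cite{FM}, and our purpose is to give a simpler proof of their
result.

\begin{maintheorem}[Fresse--Melnikov]
Every irreducible component of $\B_u$ is nonsingular if and only if $J(u)$ has
one of the following forms:
\begin{itemize}
\item[\rm(i)] $(r,1,\ldots,1)$, including $(r)$;
\item[\rm(ii)] $(r,s)$;
\item[\rm(iii)] $(r,s,1)$;
\item[\rm(iv)] $(2,2,2)$.
\end{itemize}
\end{maintheorem}

\subsection{Spaltenstein's description of the components}\label{s:components}

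For a standard Young tableau $T$ of shape $\lambda=J(u)$, let $\F_T$ be the set
of flags in $\B_u$ such that, for each $i$, $J(u|_{V_i})$ is the shape occupied
by the entries $1,\ldots,i$ of $T$. By \cite{Sp} and \cite[\S II.5]{Sp1}, the
closures $\K^T:=\overline{\F_T}$ are the irreducible components of $\B_u$, and
each has dimension
\begin{equation}\label{eq:dim}
\delta(\lambda):=\sum_i(i-1)\lambda_i.
\end{equation}
No other result on Springer fibers will be assumed.

The centralizer $Z(u)\subset GL(V)$ is open in the vector space of endomorphisms
commuting with $u$. It is therefore connected, and it preserves each component.

\subsection{Outline of the proof and relation to earlier work}\label{s:outline}

We keep the overall reduction of \cite{FM}. The existence of a singular
component passes from a diagram to every larger diagram. So one direction comes
down to the shapes $(2,2,1,1)$ and $(3,2,2)$, and the substance of the other is
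the shape $(r,r,1)$.

The only earlier proof for $(r,r,1)$ that we know is the one in
\cite[\S\S3--4]{FM}. There the tableaux are brought to normal forms by jeu de
taquin and the Sch\"utzenberger involution, the question is reduced to special
flags, and a chart around each special flag is built from recursively defined
vectors. We use none of these steps, and work directly at an arbitrary point of
an arbitrary component. The restriction of $u$ to $\im u$ has type $(r-1,r-1)$,
and each flag of the component determines a flag in $\im u$. The latter is
governed by a tree with $r-1$ edges. We show that the tangent space has at most
one dimension for each edge and three more, which gives the required bound
$r+2$.

Some ingredients have earlier sources. An auxiliary flag in $\im u$, interlaced
with the given flag, was used by N.~Perrin and E.~Smirnov \cite[\S2.3]{PS} when
$u^2=0$. The relations between the terms of a two-row flag are due to Fung
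\cite{F}. Tangent space estimates are used for two columns in \cite{Fr} and for
the type $(3,2,2)$ in \cite{FM}. The picture of flags as paths in an affine
building \cite{FKK} suggested both the use of the tree and the family in
\ref{s:minimal}(b), although buildings do not enter the proofs.

Section 2 produces the singular components. Section 3 deals with hooks and
introduces the tree of a two-row flag. Section 4 treats the type $(r,r,1)$ and
deduces cases (ii)--(iv). An index of notation follows Section 4.

\section{Producing singular components}

\subsection{Enlarging the diagram}\label{s:enlarge}

The following consequence of the fiber bundle theorem of \cite[\S2]{FM} can be
read off directly from tangent spaces.

\begin{lemma}\label{l:heredity}
Let $\mu\subset\lambda$ be Young diagrams. If the Springer fiber of type $\mu$
has a singular component, then so does the Springer fiber of type $\lambda$.
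\end{lemma}

\begin{proof}
We may assume that $\lambda$ is $\mu$ with one box added in row $i$, so that
$\delta(\lambda)=\delta(\mu)+i-1$. Let $J(u)=\lambda$, and take a Jordan basis
$\{u^a(e_j):0\leq a<\lambda_j\}$ of $V$. The basis vectors other than $e_i$ span
a stable hyperplane $H$ with $J(u|_H)=\mu$. Identify $\B_{u|_H}$ with the set of
flags in $\B_u$ such that $V_{n-1}=H$. Let $F$ be a singular point of a
component $X$ of $\B_{u|_H}$, and let $\K$ be a component of $\B_u$ containing
$X$.

For $t\in\Co^{i-1}$ there is an element $g_t\in Z(u)$ sending $e_j$ to
$e_j+t_je_i$ for $j<i$ and fixing the other $e_j$, because
$\lambda_j\geq\lambda_i$ for $j<i$. The flags $g_tF$ lie in $\K$, and
$t\mapsto g_tH$ has injective differential at $0$. Hence the map taking a flag
of $\K$ to its term $V_{n-1}$ has differential of rank at least $i-1$ at $F$.
This differential vanishes on $\T_FX$. Thus
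\[
\dim\T_F\K\geq\dim\T_FX+i-1>\delta(\mu)+i-1=\dim\K.\qedhere
\]
\end{proof}

\subsection{The two minimal shapes}\label{s:minimal}

\begin{proposition}\label{p:minimal}
If $J(u)$ is $(2,2,1,1)$ or $(3,2,2)$, then $\B_u$ has a singular component.
\end{proposition}

\begin{proof}
In each case we give an irreducible family of partial flags in which $u$ maps
every nonzero term, including $V$, into the preceding term. We use Jordan bases
in which $u$ lowers subscripts by one and kills the vectors with subscript $1$.
Let $P$ be the member of the family at $t=0$. A tangent vector at $P$ to the
partial flag variety is given by linear maps $V_i\to V/V_i$. We write
$[V_i:e\mapsto f]$ when the only nonzero map is the one on $V_i$, and it sends
$e$ to $f$ and the other basis vectors of $V_i$ to $0$.

(a) For $(2,2,1,1)$ take the basis $x_1,x_2,y_1,y_2,z_1,z_1'$, and for
$t\in\Co^2$ put
\[
V_2=\langle x_1,\ y_1+t_1z_1\rangle,\qquad
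V_4=\langle x_1,\ y_1,\ z_1,\ z_1'+t_2x_2\rangle.
\]
The required inclusions are clear, and $P=(\im u,\ker u)$. The two coordinate
axes give the tangent vectors $[V_2:y_1\mapsto z_1]$ and
$[V_4:z_1'\mapsto x_2]$. The exchanges $x\leftrightarrow y$ and
$z\leftrightarrow z'$ belong to $Z(u)$ and fix $P$. Applying them we obtain
eight independent vectors.

(b) For $(3,2,2)$ take the basis $x_1,x_2,x_3,y_1,y_2,z_1,z_2$. For $t$ on the
irreducible quadric $t_1t_2=t_3(t_2-t_4)$ in $\Co^4$ put
\begin{align*}
V_1&=\langle x_1+t_1y_1\rangle,&
V_3&=\langle x_1,\ y_1,\ z_1+t_2(x_2+t_1y_2)\rangle,\\
V_4&=V_3+\langle x_2+t_3y_2\rangle,&
V_6&=\langle x_1,\ y_1,\ z_1,\ x_2,\ y_2,\ z_2+t_4x_3\rangle.
\end{align*}
The only inclusion which is not immediate is $u(V_6)\subset V_4$. It holds
because, on the quadric,
\[
z_1+t_4x_2=\bigl(z_1+t_2(x_2+t_1y_2)\bigr)-(t_2-t_4)(x_2+t_3y_2).
\]
Here $P=(\im u^2,\ker u,\im u,\ker u^2)$. The four coordinate axes lie on the
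quadric and give
\[
[V_1:x_1\mapsto y_1],\quad[V_3:z_1\mapsto x_2],\quad
[V_4:x_2\mapsto y_2],\quad[V_6:z_2\mapsto x_3].
\]
With their images under the exchange $y\leftrightarrow z$, these are again eight
independent vectors.

In either case let $Y$ be the closure of the union of the $Z(u)$-translates of
the family. Then $Y$ is irreducible and $\dim\T_PY\geq8$. The complete flags
refining a member of $Y$ form a closed subvariety $\widetilde Y$ of $\B_u$. It
is a locally trivial bundle over $Y$ with fiber $(\mathbb P^1)^k$, where $k=3$
in (a) and $k=2$ in (b). So $\widetilde Y$ is irreducible, and its tangent
spaces at points over $P$ have dimension at least $8+k$. By \eqref{eq:dim} the
components of $\B_u$ have dimension $4+k$. A component containing
$\widetilde Y$ is therefore singular.
\end{proof}

\begin{corollary}\label{c:singular}
If $J(u)$ has none of the forms {\rm(i)--(iv)}, then $\B_u$ has a singular
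component.
\end{corollary}

\begin{proof}
The diagram $\lambda=J(u)$ has at least three rows, and $\lambda_2\geq2$. If it
has four or more rows, it contains $(2,2,1,1)$. If it has three rows, then
$\lambda_3\geq2$ and $\lambda_1\geq3$, so it contains $(3,2,2)$. Apply
Proposition \ref{p:minimal} and Lemma \ref{l:heredity}.
\end{proof}

\section{Hooks and two-row flags}

\subsection{On the hook case}\label{s:hook}

The description of the components below goes back to Vargas \cite{V}.

\begin{proposition}\label{p:hook}
If $J(u)$ is a hook, then every component of $\B_u$ is nonsingular.
\end{proposition}

\begin{proof}
Write $V=U\oplus E$, where $U$ is a Jordan block of size $r$ and $u(E)=0$, and
put $b=\dim E$. Let $U_j$ be the unique stable subspace of $U$ of dimension $j$.
Let $m_0+1<\ldots<m_{r-1}+1$ be the first row of a tableau $T$ of shape $J(u)$,
and put $m_r=n$.

Consider a flag in $\F_T$ and $1\leq j\leq r$. The longest Jordan block of
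$V_{m_j}$ has size $j$, so $V_{m_j}\subset\ker u^j=U_j\oplus E$. If $j<r$, then
$u(V_{m_j+1})$ is a stable subspace of $U$ of dimension $j$, so
$U_j=u(V_{m_j+1})\subset V_{m_j}$. Hence $\K^T$ lies in the closed set $X$ of
complete flags satisfying
\[
U_j\subset V_{m_j}\subset U_j\oplus E\qquad(1\leq j\leq r).
\]
These conditions say that $V_{m_j}=U_j\oplus E_j$, where $(E_j)$ is a partial
flag of $E$ with jumps $d_j=m_j-m_{j-1}-1\geq0$. Thus $X$ is a bundle over a
partial flag variety of $E$, and its fiber is the product of the complete flag
varieties of the spaces $\Co^{d_j+1}$. It is nonsingular and irreducible of
dimension
\[
\binom b2-\sum_j\binom{d_j}2+\sum_j\binom{d_j+1}2=\binom b2+b=\dim\K^T.
\]
Therefore $\K^T=X$.
\end{proof}

\subsection{Relations in a two-row flag}\label{s:tworow}

Let $v$ be a nilpotent endomorphism with $\dim\ker v\leq2$. For every subspace
$A$ and every $e\geq0$, the preimage and the image of $A$ under $v^e$ satisfy
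\begin{equation}\label{eq:two}
\dim v^{-e}(A)\leq\dim A+2e,\qquad\dim v^e(A)\geq\dim A-2e.
\end{equation}
Let $(W_0,\ldots,W_m)\in\B_v$ and write $J(v|_{W_l})=(k_l+h_l,k_l)$, allowing
zero parts. Then $h_0=0$, $h_l\geq0$ and $h_{l+1}=h_l\pm1$. Write $a\sim b$ if
$h_a=h_b\leq h_l$ for all $l$ between $a$ and $b$. This is an equivalence
relation, and equivalent indices have the same parity.

\begin{lemma}[cf.\ \cite{F}]\label{l:tworow}
If $a\sim b$ and $b=a+2e$ with $e\geq0$, then $W_a=v^e(W_b)$ and
$W_b=v^{-e}(W_a)$.
\end{lemma}

\begin{proof}
The space $C_l:=v^{k_l}(W_l)$ is a single Jordan block of size $h_l$. If
$k_{l+1}=k_l$ then $C_l\subset C_{l+1}$. Otherwise $C_{l+1}\subset C_l$, since
$v(W_{l+1})\subset W_l$. A Jordan block has exactly one stable subspace of each
dimension up to its size. Hence all the $C_l$ with $a\leq l\leq b$ have the same
stable subspace of dimension $h_a$, and in particular $C_a=C_b$.

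By \eqref{eq:two} we have $W_a=v^{-k_a}(C_a)$. As $k_b=k_a+e$, it follows that
$v^e(W_b)\subset W_a$. By \eqref{eq:two} again, this inclusion implies both
equalities.
\end{proof}

\subsection{The tree of a two-row flag}\label{s:tree}

Suppose that $h_m=0$, so that $(h_l)$ is a Dyck path. We use the usual
correspondence between Dyck paths and rooted plane trees. The classes $[l]$ of
$\sim$ are the vertices of a tree $\Gamma$ with root $[0]$ and $m/2$ edges. The
sequence $[0],[1],\ldots,[m]$ is the depth-first walk around $\Gamma$: it moves
to a new child when $h$ rises and returns to the parent when $h$ falls.

Call $l$ a \emph{peak} if $h_{l-1}<h_l>h_{l+1}$. By the definition of $\sim$, we
have $[l-1]=[l+1]$ if and only if $l$ is a peak.

\section{On the components of type $(r,r,1)$}

\subsection{Outline}\label{s:setup}

Until \ref{s:rest} we assume that $J(u)=(r,r,1)$, and we fix a component
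$\K=\K^T$. Its dimension is $r+2$. Put $I=\im u$ and $v=u|_I$, so that
$v^{-e}(A)=I\cap u^{-e}(A)$ for $A\subset I$. Then
\[
\dim I=n-3=2(r-1),\qquad\dim\ker v\leq2,\qquad\ker u\not\subset I,
\]
and $\dim u^{-1}(A)=\dim A+3$ for $A\subset I$. We first attach a flag of $\B_v$
to each point of $\K$, and then use it to bound the tangent spaces of $\K$.

\subsection{An auxiliary flag in $\im u$}\label{s:aux}

Let $w=w_1\ldots w_n$ be the word in which $w_i$ is the row of $T$ containing
$i$. Let $q+3$ be the position of its only letter $3$. The word begins with $1$
and has a $2$ before the $3$, so a factor $12$ occurs before the $3$. Let
$w_{p+1}w_{p+2}$ be the last such factor. Then $0\leq p\leq q$, and
\[
w=w_1\ldots w_p\ \mathbf{1\,2}\
\underbrace{2\ldots2\ 1\ldots1}_{q-p}\ \mathbf 3\ w_{q+4}\ldots w_n,
\]
where either run may be empty. Delete the three bold letters, and read each
remaining $1$ as a rise and each $2$ as a fall. The result is a Dyck path
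$(h_l)$ of length $n-3$ with \emph{no peak $l$ in the range $p<l<q$}. From now
on $\sim$ and $\Gamma$ refer to this path. The tree $\Gamma$ has $r-1$ edges.

\begin{lemma}\label{l:aux}
There is a morphism $\K\to\B_v$,
$(V_0,\ldots,V_n)\mapsto W=(W_0,\ldots,W_{n-3})$, such that at every point of
$\K$:
\begin{itemize}
\item[\rm(a)] $V_l=W_l$ for $l\leq p$, and $V_{l+3}=u^{-1}(W_l)$ for $l\geq q$;
\item[\rm(b)] $W_l\subset V_{l+1}\subset V_{l+2}\subset u^{-1}(W_l)$ for
$p\leq l\leq q$;
\item[\rm(c)] $W_a=v^e(W_b)$ and $W_b=v^{-e}(W_a)$ whenever $a\sim b$ and
$b=a+2e\geq a$.
\end{itemize}
\end{lemma}

\begin{proof}
Take first a flag in $\F_T$. The Jordan type of $u(V_i)$ is that of $V_i$ with
its first column removed. In particular $u(V_{q+2})=u(V_{q+3})$, since both have
dimension $q$. Also $u(V_{p+2})=V_p$, by Lemma \ref{l:tworow} applied to the
flag $(V_0,\ldots,V_{p+2})$ of $V_{p+2}$. We define $W$ to be the chain
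\[
V_0\subset\ldots\subset V_p=u(V_{p+2})\subset\ldots\subset
u(V_{q+2})=u(V_{q+3})\subset\ldots\subset u(V_n)=I.
\]
This is a flag in $\B_v$. Removing a first column does not change the difference
between the first two rows, so the path of $W$ in the sense of \ref{s:tworow} is
$(h_l)$. Now (a) and (b) are clear, and (c) is Lemma \ref{l:tworow}.

We extend $W$ to $\K$, using that a map of vector bundles of constant rank has a
subbundle as its kernel and as its image. The conditions $V_p\subset I$ and
$\ker u\subset V_{q+3}$ hold on $\F_T$, hence on $\K$. So the formulas $W_l=V_l$
for $l\leq p$ and $W_l=u(V_{l+3})$ for $l\geq q$ define morphisms from $\K$ to
Grassmannians of $I$.

Let $p<l<q$. Between the times $p$ and $q$ the walk on $\Gamma$ has no peak, so
all its steps towards the root precede its steps away from it. Thus $[l]$ is a
proper ancestor of $[p]$ or of $[q]$. Accordingly it is also visited at a time
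$a=l-2e<p$ or at a time $b=l+2e>q$. On $\F_T$ we then have $W_l=v^{-e}(W_a)$,
respectively $W_l=v^e(W_b)$. By semicontinuity $\dim v^{-e}(W_a)\geq l$,
respectively $\dim v^e(W_b)\leq l$, everywhere on $\K$. The opposite inequality
is \eqref{eq:two}. So the same formula defines a morphism $W_l$ on all of $\K$.

Inclusions are closed conditions. Hence on all of $\K$ the chain $W$ is a
$v$-stable flag, (b) holds, and $v^e(W_b)\subset W_a$ in the situation of (c).
This gives (c) by \eqref{eq:two}, and (a) holds by construction.
\end{proof}

\subsection{A preliminary estimate on tangent vectors}\label{s:cost}

Fix $F\in\K$ and a subspace $\Theta\subset\T_F\K$. Let $E$ be a morphism from
$\K$ to a Grassmannian of $V$, such as $V_l$, $W_l$ or the constant $I$. Say
that $E$ is \emph{frozen} if its differential $dE$ at $F$ vanishes on $\Theta$.
To \emph{freeze} $E$ is to replace $\Theta$ by $\Theta\cap\ker dE$. The
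resulting drop in $\dim\Theta$ is the \emph{cost} of $E$.

\begin{lemma}\label{l:cost}
Suppose that $A\subset E\subset B$ at every point of $\K$, where $A$ is a sum of
images and $B$ is an intersection of preimages of frozen subspaces under powers
$u^e$, $e\geq0$. Then $E$ costs at most $\dim(E/A)\cdot\dim(B/E)$, the
dimensions being taken at $F$. In particular, $E$ costs nothing if it equals $A$
or $B$ at $F$.
\end{lemma}

The dimensions of $A$ and $B$ need not be constant on $\K$.

\begin{proof}
For $\xi\in\Theta$, the vector $dE(\xi)$ is a linear map $\dot E:E\to V/E$, all
spaces being taken at $F$. Its value on $x$ is the derivative along $\xi$,
modulo $E$, of any local section of $E$ through $x$. If $u^e(E_1)\subset E_2$ on
$\K$, then $u^e$ takes sections of $E_1$ to sections of $E_2$, so
\[
\dot E_2(u^ex)\equiv u^e\dot E_1(x)\pmod{E_2}\qquad(x\in E_1).
\]
Taking $E_1$ frozen and $E_2=E$, we see that $\dot E$ vanishes on $A$. Taking
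$E_1=E$ and $E_2$ frozen, we see that its values lie in $B/E$. Thus
$dE(\Theta)\subset\mathrm{Hom}(E/A,B/E)$.
\end{proof}

\subsection{Nonsingularity of the component $\K$}\label{s:main}

\begin{proposition}\label{p:main}
If $J(u)=(r,r,1)$, then every component $\K$ of $\B_u$ is nonsingular.
\end{proposition}

\begin{proof}
Fix $F\in\K$ and start with $\Theta=\T_F\K$. When all the $V_l$ are frozen we
have $\Theta=0$, because $\K$ is embedded in a product of Grassmannians by the
$V_l$. So it suffices to freeze them at a total cost of at most $r+2=\dim\K$.
All costs are estimated by Lemma \ref{l:cost}, and (a), (b), (c) refer to Lemma
\ref{l:aux}.

\smallskip
\emph{Step 1: the tree.} By (c), once $W_l$ is frozen, so is every $W_m$ with
$m\sim l$. We then call the vertex $[l]$ frozen. The root is frozen from the
start. If $[l]$ is frozen and $[l+1]$ is a child of it, then
$W_l\subset W_{l+1}\subset v^{-1}(W_l)$ and \eqref{eq:two} show that this child
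costs at most $1$. Thus we may freeze $\Gamma$ from the root outwards, paying at
most $1$ for each of its $r-1$ edges. When $W$ is frozen, so are the $V_l$ with
$l\leq p$ or $l\geq q+3$, by (a).

\smallskip
\emph{Step 2: the terms $V_{p+1}$ and $V_{q+2}$.} If $p=q$, then after $W$ only
$V_{p+1}\subset V_{p+2}$ remain. They lie between $V_p$ and $V_{p+3}$ and cost
at most $2+1$, which gives the total $r+2$.

Assume now that $p<q$, and call $V_{p+2},\ldots,V_{q+1}$ the \emph{inner} terms.
We freeze $V_{p+1}$ and $V_{q+2}$ last. Each of them then lies between two
frozen neighbours and costs at most $1$. It remains to freeze $W$ and the inner
terms at a cost of at most $r$. By (b), each inner term satisfies
\begin{equation}\label{eq:inner}
W_{l-1}\subset V_l\subset u^{-1}(W_{l-2})
\end{equation}
on $\K$, and these spaces have dimensions $l-1$, $l$, $l+1$.

\smallskip
\emph{Step 3: propagation.} Suppose that $W$ is frozen, and let $V_l$, $V_{l+1}$
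be inner.
\begin{itemize}
\item \emph{If $V_l$ is frozen and $V_l\not\subset I$ at $F$, then $V_{l+1}$ is
frozen.} Indeed $V_l\neq W_l$ at $F$, so the inclusion $V_l+W_l\subset V_{l+1}$
is an equality at $F$.
\item \emph{If $V_{l+1}$ is frozen and $V_{l+1}\subset I$ at $F$, then $V_l$ is
frozen.} Indeed $u^{-1}(W_{l-2})$ contains $\ker u$, so it is not contained in
$I$ and differs from $V_{l+1}$ at $F$. Hence the inclusion
$V_l\subset V_{l+1}\cap u^{-1}(W_{l-2})$ is an equality at $F$.
\end{itemize}
Suppose that at $F$ either no inner term lies in $I$, or all of them do. Freeze
$W$, at cost at most $r-1$. Then freeze the first, respectively the last, inner
term, at cost at most $1$ by \eqref{eq:inner}. The other inner terms cost
nothing, and we are done.

\smallskip
\emph{Step 4: the inner terms leave $I$.} In the remaining case there is an
index $i$ with $p<i<q$ such that
\[
V_{i+1}\subset I\quad\text{and}\quad V_{i+2}\not\subset I\quad\text{at }F.
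\]
We shall pay for both of these terms and save one edge of $\Gamma$. Since $i$ is
not a peak, $[i-1]$ and $[i+1]$ are distinct neighbours of $[i]$. So at least
one of them is a child of $[i]$. Choose such a child, cut the edge joining it to
$[i]$, and freeze the part of $\Gamma$ containing the root. This part contains
$[i]$ and the other neighbour.
\begin{itemize}
\item If the chosen child is $[i+1]$, then $W_{i-1}$ and $W_i$ are frozen.
Freeze $V_{i+1}$ using \eqref{eq:inner}, and then $V_{i+2}$ using
$V_{i+1}\subset V_{i+2}\subset u^{-1}(W_i)$. Each costs at most $1$. The
inclusion $W_{i+1}\subset V_{i+2}\cap I$ is an equality at $F$, so the child
costs nothing.
\item If the chosen child is $[i-1]$, then $W_i$ and $W_{i+1}$ are frozen.
Freeze $V_{i+2}$ using \eqref{eq:inner}, and then $V_{i+1}$ using
$W_i\subset V_{i+1}\subset V_{i+2}$. Each costs at most $1$. As
$V_{i+1}\subset I$ at $F$, the inclusion $u(V_{i+1})\subset W_{i-1}$ is an
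equality at $F$ by \eqref{eq:two}. Again the child costs nothing.
\end{itemize}
Now freeze the descendants of the chosen child as in Step 1. Altogether $W$,
$V_{i+1}$ and $V_{i+2}$ have cost at most $(r-2)+2=r$. By Step 3, applied
downwards from $V_{i+1}$ and upwards from $V_{i+2}$, all inner terms are frozen.
\end{proof}

\begin{remark}
The Jordan block of size $1$ is responsible for the two facts
$\dim\ker v\leq2$ and $\ker u\not\subset I$. Both fail in type $(3,2,2)$, where
the singular points found in \ref{s:minimal} have $V_3=\ker u$ and $V_4=\im u$.
\end{remark}

\subsection{The remaining shapes}\label{s:rest}

\begin{corollary}\label{c:smooth}
If $J(u)$ is $(r,s)$, $(r,s,1)$ or $(2,2,2)$, then every component of $\B_u$ is
nonsingular.
\end{corollary}

\begin{proof}
The diagrams $(r,s)$ and $(r,s,1)$ are contained in $(r,r,1)$, so for them the
claim follows from Proposition \ref{p:main} and Lemma \ref{l:heredity}.

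For $(2,2,2)$ we use a simple instance of the bundle construction of
\cite[\S2]{FM}. Write $V=\Co^3\oplus\Co^3$ with $u(x,y)=(y,0)$. The diagonal
action of $G=GL_3(\Co)$ commutes with $u$. It is transitive on the stable
hyperplanes, which are those containing $\Co^3\oplus0$. Let $H$ be one of them.
Its stabilizer $Q\subset G$ is parabolic, and $J(u|_H)=(2,2,1)$. The equivariant
map $F\mapsto V_{n-1}$ identifies $\B_u$ with the homogeneous bundle
$G\times_Q\B_{u|_H}$. Since $Q$ is connected, it preserves each component $X$ of
$\B_{u|_H}$, and the components of $\B_u$ are the bundles $G\times_QX$. They are
nonsingular because every $X$ is, by Proposition \ref{p:main}.
\end{proof}

Corollary \ref{c:singular}, Proposition \ref{p:hook} and Corollary
\ref{c:smooth} together prove the Main Theorem.

\section*{Index of notation}

\begin{itemize}
\item[\ref{s:fiber}\ ] $V$, $u$, $J(u)$, $\B_u$, $\T_FX$
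\item[\ref{s:components}\ ] $\F_T$, $\K^T$, $\delta(\lambda)$, $Z(u)$
\item[\ref{s:tworow}\ ] $h_l$, $a\sim b$
\item[\ref{s:tree}\ ] $\Gamma$, $[l]$, peak
\item[\ref{s:setup}\ ] $\K$, $I$, $v$
\item[\ref{s:aux}\ ] $w$, $p$, $q$, $W$, $W_l$
\item[\ref{s:cost}\ ] $\Theta$, frozen, cost
\end{itemize}

\begin{thebibliography}{9}

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer, G.~Kuperberg, \emph{Buildings, spiders,
and geometric Satake}, Compos. Math. 149 (2013), 1871--1912.

\bibitem{Fr} L.~Fresse, \emph{Singular components of Springer fibers in the
two-column case}, Ann. Inst. Fourier 59 (2009), 2429--2444; arXiv:0803.2188.

\bibitem{FM} L.~Fresse, A.~Melnikov, \emph{On the singularity of the irreducible
components of a Springer fiber in $\mathfrak{sl}_n$}, Selecta Math. (N.S.) 16
(2010), 393--418; arXiv:0905.1617.

\bibitem{F} F.Y.C.~Fung, \emph{On the topology of components of some Springer
fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. 178 (2003),
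244--276; arXiv:math/0204224.

\bibitem{PS} N.~Perrin, E.~Smirnov, \emph{Springer fiber components in the two
columns case for types $A$ and $D$ are normal}, Bull. Soc. Math. France 140
(2012), 309--333; arXiv:0907.0607.

\bibitem{Sp} N.~Spaltenstein, \emph{The fixed point set of a unipotent
transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.

\bibitem{Sp1} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de
Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{V} J.A.~Vargas, \emph{Fixed points under the action of unipotent
elements of $SL_n$ in the flag variety}, Bol. Soc. Mat. Mexicana 24 (1979),
1--14.

\end{thebibliography}

\end{document}
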